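# Thresholds and lifetimes of cooperative shielding in long-range interacting spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooperative shielding is the proposal that a long-range interaction creates subspaces in which it no longer affects the dynamics. We prove it for an infinite-range Ising interaction added to an arbitrary finite-range Hamiltonian on $N$ spins, in any dimension, and we determine where it ends. Bands of magnetization $m\gg\sqrt N$ obey a Lieb-Robinson bound up to a vanishing error, and the scale $\sqrt N$ is sharp. At any nonzero magnetization density, slightly dressed bands survive for a time exponential in $N$. With few excitations, the short-range Zeno Hamiltonian is accurate for a time of order $N$. This is optimal and replaces the previous estimate $\sqrt N$. For couplings $1/r^\alpha$ with $0<\alpha<d$, dilute bands become invariant only if $\alpha<d/2$, and even then the long-range term can affect the evolution. The excitation front nevertheless obeys a linear light cone for every $\alpha<d$.

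---

*Introduction.—* Trapped ions realize Ising couplings that decay as $1/r^\alpha$ with a tunable exponent [1]. For small $\alpha$, perturbations can escape the Lieb-Robinson light cone of short-range systems [2]. Santos, Borgonovi and Celardo [3] found that the same Hamiltonians can behave as short-range ones if the initial state lies in one energy band of the long-range term. They called this *cooperative shielding*. From simulations and perturbation theory for a chain of length $L$, they concluded that dilute bands leak with probability $\propto1/L$, that a short-range Zeno Hamiltonian is accurate up to a time $\propto\sqrt L$, and that shielding occurs for all $\alpha<1$. Related effects were later studied for long-range hopping and exchange [4,5]. Recently, Oehlgrien *et al.* [6] analyzed the locality of the projected Hamiltonian in the limit of infinite collective coupling at fixed size.

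General theorems do not settle the question at fixed coupling and growing size $N$. Global bounds on constrained dynamics [7,8] need a gap larger than the norm of the perturbation, while here both are of order $N$. For a weak enough perturbation they control the leakage from dilute bands, but their bound on the evolution error does not vanish with $N$. The local bounds of Ref. [7] and the prethermalization theorems of Refs. [9,10] assume that the dominant term is itself local.

Here we prove shielding at fixed coupling, well beyond the dilute limit, with an exponential lifetime for the bands. We also show that two conclusions of Ref. [3] need revision: the fidelity time is linear in $L$, and full shielding in that model requires $\alpha=0$.

The mechanism is simple. At magnetization $m$, an infinite-range interaction acts on each spin as a field of order $m$. This field averages out all local processes that change the magnetization. Energy conservation lets those processes shift $m$ by about $N/m$, so the field is stable when $m\gg\sqrt N$. The proofs are given in the Supplementary Material.

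*The Model.—* We take $N=L^d$ spins 1/2 on $\{1,\dots,L\}^d$, with

$$
H=H_0+V,\qquad H_0=\sum_X H_X,\qquad V=\sum_{i<j}\frac{J}{|i-j|^\alpha}\,\sigma_i^x\sigma_j^x. \tag{1}
$$

Here $J>0$ and $0\le\alpha<d$, and $V$ is not rescaled with $N$. Each Hermitian term $H_X$ acts on a set of diameter at most $r_0$, containing at most $k$ sites, and $\sum_{X\ni i}\|H_X\|\le g$. We do not assume that $g/J$ is small. The chain of Ref. [3] is the case $d=1$ with

$$
H_0=\sum_i h_i\sigma_i^z+J_z\sum_i\sigma_i^z\sigma_{i+1}^z. \tag{2}
$$

Let $n_i=(1-\sigma_i^x)/2$, $Q=\sum_in_i$ and $M=N/2-Q$. The state without excitations is $|0\rangle$. Band $b$ is the eigenspace $Q=b$, with projector $P_b$ and magnetization $m=N/2-b$. We treat $b\le N/2$; the mirror bands follow by a global spin flip.

Every operator decomposes as $O=\sum_qO^{(q)}$, where $[Q,O^{(q)}]=qO^{(q)}$. We call $O$ *neutral* if $O=O^{(0)}$. The polarization $\sigma_i^x$ is an example. Define

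$$
K=\sum_XH_X^{(0)},\qquad T=H_0-K.
$$

The operator $K$ has finite range and does not depend on $J$. It is the short-range part of the Zeno Hamiltonian [3,11]. For the chain (2), $K=J_z\sum_i(a_i^\dagger a_{i+1}+{\rm h.c.})$, where $a_i^\dagger$ creates an excitation.

Positive constants $C,c$ may change from line to line. They depend only on $d,r_0,g,J,\alpha$ and on parameters declared fixed. The velocity $v$ depends only on $d,r_0,g$. A *local* operator has norm at most 1 and acts on at most a fixed number of sites.

*Light Cones.—* We begin with $\alpha=0$, where $V=2JM^2-JN/2$.

**Theorem 1.** *Let $\alpha=0$.*

*(a) Let $m>0$ and let $P$ project onto the bands with $|Q-b|\le w$. For every neutral local $A$,*

$$
\big\|P\big(e^{iHt}Ae^{-iHt}-e^{iKt}Ae^{-iKt}\big)P\big\|\le C\Big(\frac N{m^2}+\frac wm\Big)(1+|t|)^{d+1}. \tag{3}
$$

*(b) Take the chain (2) with $J_z=0$ and fixed $h_i=h>0$, so that $K=0$. For large $N$, every band with $m\le c\sqrt N$ contains a state with $\langle n_1(0)\rangle=0$ and $\langle n_1(t)\rangle\ge c$ at some $t\le1/J$.*

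Thus every state of a band is shielded when $m\gg\sqrt N$, and this scale cannot be lowered.

Let $B$ be any local operator at distance $r$ from $A$. It changes $Q$ by a bounded amount, so we may use (3) with bounded $w$. The Lieb-Robinson bound for $K$ then gives

$$
\big\|P_b[e^{iHt}Ae^{-iHt},B]P_b\big\|\le Ce^{v|t|-r}+C\frac N{m^2}(1+|t|)^{d+1}. \tag{4}
$$

The initial state need not lie in a single band. By Hoeffding's inequality, a product state with $\langle M\rangle\propto N$ has negligible weight outside a window $w=\sqrt N\ln N$. All such states are therefore shielded as well.

*Invariant Subspaces and Their Lifetime.—* The bands outlive the time scale of Eq. (3) by far. For $\psi$ in band $b$, write $P_{\rm leak}(t)=\|(1-P_b)e^{-iHt}\psi\|^2$.

**Theorem 2.** *Let $\alpha=0$, fix $\mu>0$, and let $m\ge\mu N$. There is a unitary $U$ such that, with $H_b=P_bU^\dagger HUP_b$,*

$$
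\|HUP_b-UP_bH_b\|\le Ce^{-cN},\qquad \|P_b(U^\dagger AU-A)P_b\|\le \frac CN \tag{5}
$$

*for every local $A$. For $|t|\le e^{cN}$, every state of the band has $P_{\rm leak}\le C(b+1)/N$. The average of $P_{\rm leak}$ over uniformly random states of the band is at most $C/N$.*

The dressed band $UP_bU^\dagger$ is locally almost indistinguishable from the bare one, and it is conserved for an exponentially long time. This holds even if $H_0$ broadens the bands until they overlap. The last statement proves the $1/L$ leakage bound that Ref. [3] estimated for $b\ll L$, and extends it to every filling below one half.

*Fidelity Decay.—* In dilute bands, $K$ reproduces the entire wave function.

**Theorem 3.** *(a) Under the assumptions of Theorem 2, there is a real number $\theta$ such that*

$$
\big\|\big(e^{-iHt}-e^{-i(K+\theta)t}\big)P_b\big\|\le C\left[\sqrt{\frac{b+1}N}+\frac{(b+1)|t|}N\right]. \tag{6}
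$$

*(b) Take the chain (2) with $\alpha=0$, $J_z=0$, and independent $h_i$ uniform in $[-W/2,W/2]$. Fix $b\ge1$ and $\tau$, and let $\psi$ be a uniformly random state of band $b$. Then $F(t)=|\langle\psi|e^{-iHt}|\psi\rangle|^2$ satisfies*

$$
F\Big(\frac{\tau JN}{W^2}\Big)\longrightarrow\left|\int_0^1e^{i\tau x^2/4}\,dx\right|^{2b} \tag{7}
$$

*in probability as $N\to\infty$.*

The limit equals $1-b\tau^2/180+O(\tau^4)$ at small $\tau$ and tends to zero at large $\tau$. Hence the fidelity half-life is of order $JN/W^2$, and the time scale in (6) is optimal at fixed $b$.

The estimate $J\sqrt L/W^2$ of Ref. [3] comes from the variance of a second-order energy shift over disorder realizations. That variance is dominated by $\sum_ih_i^2/(2JN)$. This term is common to all states of the band, so it contributes only a global phase.

*Power-Law Interactions.—* For $\alpha>0$, the invariance of a band and the independence of the dynamics from $V$ are different properties.

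**Theorem 4.** *Let $0<\alpha<d$ and fix $b$.*

*(a) If $\alpha<d/2$, there is a real number $\theta$ such that*

$$
\big\|\big(e^{-iHt}-e^{-i(K+V+\theta)t}\big)P_b\big\|\le C(1+|t|)L^{\alpha-d/2}. \tag{8}
$$

*(b) Let $\alpha\ge d/2$ and $\|T|0\rangle\|^2\ge\kappa N$ with fixed $\kappa>0$. For large $L$ and every state of band $b$, the average of $P_{\rm leak}$ over any time interval longer than $C/\sqrt N$ is at least $c$.*

*(c) In the chain (2) with $\alpha<1/2$, start with two excitations on the sites $x=\lfloor L/2\rfloor$ and $x+1$. Let $p(t)$ and $p_K(t)$ be the $L\to\infty$ limits of $\langle n_xn_{x+1}\rangle$ under $H$ and under $K$. Then*

$$
p(t)-p_K(t)=\tfrac83(1-2^{-\alpha})^2J^2J_z^2\,t^4+O(t^6). \tag{9}
$$

For the chain (2), $\|T|0\rangle\|^2=\sum_ih_i^2+J_z^2(L-1)$. So when $J_z\neq0$, shielding fails for every $0<\alpha<1$. For $\alpha\ge1/2$ the bands leak, and for $\alpha<1/2$ the dynamics depends on $J$ at times of order one. The latter effect is due to the interaction between excitations, which is known to bind magnons [12].

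The light cones seen at $\alpha>0$ in Ref. [3] reflect a weaker property that does hold in general.

**Theorem 5.** *Let $0\le\alpha<d$ and fix $b$. Start from a state of band $b$ with no excitation at distance less than $r$ from site $x$. For all $\ell\ge1$ and $t\ge0$,*

$$
\langle n_x(t)\rangle\le e^{vt/\ell}\Big[b\,e^{-r/\ell}+C\ell^d(1+t)\,L^{-(d-\alpha)^2/d}\Big]. \tag{10}
$$

With $\ell=1$ and $L\to\infty$, the bound becomes $b\,e^{vt-r}$, where $v$ is independent of $J$ and $\alpha$. With $\ell=1+t$, it confines the front to $r=O(t)$ for times that grow as a power of $L$.

*Conclusions.—* For infinite-range Ising interactions, cooperative shielding holds for any finite-range $H_0$ above the sharp scale $m\sim\sqrt N$. At nonzero magnetization density the dressed bands last for a time $e^{cN}$, and for few excitations the Zeno Hamiltonian is accurate for a time of order $N$. For power laws, invariance of dilute bands has the threshold $\alpha=d/2$, while the light cone for excitations persists for all $\alpha<d$.

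We do not claim that the power $d+1$ in (3) or the exponent of $L$ in (10) is optimal. Theorem 4(b) concerns the weight of a band and leaves open the effective dynamics of local observables for $\alpha\ge d/2$.

---

## Supplementary Material

### I. Conventions and tools

We set $J=1$ by rescaling time and take $t\ge0$. We assume that $L$ is large, since the upper bounds for bounded $L$ follow by enlarging $C$. For operators, $O(x)$ means norm at most $Cx$.

A *local sum of strength $s$* is an operator $\sum_Xo_X$ with terms of bounded diameter and $\sum_{X\ni i}\|o_X\|\le s$. Its norm is at most $sN$. The commutator of local sums of strengths $s,s'$ is a local sum of strength $Css'$. The map $O\mapsto O^{(q)}$ is an average over conjugations by $e^{i\varphi Q}$, so it increases neither supports nor norms.

We use the Lieb-Robinson bound [2] in the following form. If $A(t)$ evolves under a piecewise constant local sum of bounded strength, then $\|[A(t),B]\|\le Ce^{vt-r}$ for local $A,B$ at distance $r$. Summing over terms gives

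$$
\|[O,A(t)]\|\le Cs(1+t)^d \tag{S1}
$$

for every local sum $O$ of strength $s$.

**A. Local sums on dilute states.** Write $O_{00}=\langle0|O|0\rangle$.

**Lemma 1.** *If $O$ is a local sum of strength $s$, then $\|(O-O_{00})P_{\le n}\|\le Cs\sqrt{N(n+1)}$. If $O$ is also neutral, the bound is $2sn$.*

*Proof.* Subtract from each term its vacuum expectation, which at most doubles the strength. Let $\pi_X\le\sum_{i\in X}n_i$ project onto the states with an excitation in $X$. Then $o_X=\pi_Xo_X+(1-\pi_X)o_X\pi_X$. For unit vectors,

$$
|\langle\phi|O-O_{00}|\psi\rangle|\le\sum_X\|o_X\|\big(\|\pi_X\phi\|+\|\pi_X\psi\|\big)\le2s\sqrt N\big(\langle Q\rangle_\phi^{1/2}+\langle Q\rangle_\psi^{1/2}\big)
$$

by the Cauchy-Schwarz inequality. It suffices to consider $\phi$ with at most $n+C$ excitations, which gives the first bound. In the neutral case we may take every term neutral. Then $o_X=\pi_Xo_X\pi_X$, and the same argument gives $2sn$. ∎

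**B. The barrier at zero magnetization.**

**Lemma 2.** *Let $P$ project onto an interval $I$ of bands below $N/2$. Let $E$ be real, $\Gamma\ge4gN$, and $p\ge1$ an integer. Suppose that $|V-E|\le\Gamma/2$ on the bands within $pk$ of $I$, and $|V-E|\ge3\Gamma/2$ on the bands within $pk$ of $N/2$. Then*

$$
\|1_{Q>N/2}\,e^{-iHt}P\|\le4gNt\,2^{-p}.
$$

*Proof.* Let $\Pi$ be the spectral projector of $H$ for $|H-E|\le\Gamma$. Let $\Theta_j$ and $P^{(j)}$ project onto the bands within $jk$ of $N/2$ and of $I$, respectively. Since $H_0$ changes $Q$ by at most $k$, for $j\le p$ we have

$$
\tfrac32\Gamma\|\Theta_j\Pi\|\le\|\Theta_j(V-E)\Pi\|\le\Gamma\|\Theta_j\Pi\|+gN\|\Theta_{j+1}\Pi\|,
$$

$$
\Gamma\|\Pi^\perp P^{(j)}\|\le\|\Pi^\perp(H-E)P^{(j)}\|\le\tfrac12\Gamma\|\Pi^\perp P^{(j)}\|+gN\|\Pi^\perp P^{(j+1)}\|.
$$

Each step gains a factor $1/2$. Thus $\|\Theta_1\Pi\|$ and $\|\Pi^\perp P\|$ are at most $2^{-p}$, and $\|\Theta_1e^{-iHs}P\|\le2^{1-p}$ for all $s$. Finally, $[H,1_{Q>N/2}]=[H_0,1_{Q>N/2}]\Theta_1$. Integrating the Heisenberg equation for $1_{Q>N/2}$ proves the claim. ∎

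**C. The first rotation.** Let $V_1$ be a one-body operator diagonal in the $n_i$. Suppose that $S=-S^\dagger$ is a local sum of strength $s$ with $[V_1,S]=T$. Set $\gamma_u(O)=e^{uS}Oe^{-uS}$. Using $\gamma_1(V_1)=V_1-\int_0^1\gamma_u(T)\,du$, we obtain

$$
\gamma_1(V_1+H_0)=V_1+K+R_1,\qquad R_1=\int_0^1\gamma_u\big([S,K]+u[S,T]\big)du. \tag{S2}
$$

Moreover,

$$
R_1=G+O(Ns^2),\qquad G=[S,K]+\tfrac12[S,T], \tag{S3}
$$

and $G$ is a local sum of strength $Cs$.

For $\alpha=0$ and $m>0$, put $D=Q-b$ and $\Delta=4m$. Then $V=E_b-\Delta D+2D^2$, where $E_b$ is the value of $V$ on band $b$. We choose

$$
V_1=-\Delta D,\qquad S=-\sum_{q\ne0}\frac{T^{(q)}}{q\Delta}.
$$

Since $[S,D]=T/\Delta$, we have $\gamma_1(D)=D+Y$ with $Y=\Delta^{-1}\int_0^1\gamma_u(T)\,du$. Therefore

$$
H'=e^SHe^{-S}=V+K+R,\qquad R=R_1+2(DY+YD+Y^2). \tag{S4}
$$

### II. Shielding of local observables: proof of Theorem 1

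**A. Upper bound.** We combine the rotation with a Lieb-Robinson bound, as in Ref. [7]. The additional task is to control the nonlocal part of $R$.

We may assume that $N/m^2$ and $w/m$ are small and that $t\le N$, because otherwise (3) is trivial. We first show that

$$
\|De^{-iHs}P\|\le C(w+N/m)\qquad(0\le s\le N). \tag{S5}
$$

Recall that $V-E_b=2(M^2-m^2)$. On the range of $P$ its modulus is at most $5mw$. Energy conservation gives

$$
\|(V-E_b)e^{-iHs}P\|\le5mw+2gN.
$$

On $M\ge0$ we have $|V-E_b|\ge2m|D|$, which bounds that part of (S5). For $M<0$, apply Lemma 2 with $E=E_b$, $\Gamma=m^2$ and $p=\lfloor m/(20k)\rfloor$. Since $\|D\|\le N\le m^2$, this part contributes at most $Cm^62^{-p}\le C$. This proves (S5).

Let $A_s=e^{iKs}Ae^{-iKs}$. It is neutral, so it commutes with $V$. Duhamel's formula gives

$$
e^{iH't}Ae^{-iH't}-A_t=i\int_0^te^{iH'(t-s)}[R,A_s]e^{-iH'(t-s)}ds. \tag{S6}
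$$

With $Z_s=[Y,A_s]$,

$$
[R,A_s]=[R_1,A_s]+2(D+Y)Z_s+2Z_s(D+Y).
$$

Write $[\gamma_u(O),A_s]=\gamma_u([O,\gamma_{-u}(A_s)])$ and apply (S1). This shows that $Z_s$ and $[R_1,A_s]$ are $O((1+s)^d/m)$.

Now multiply (S6) by $Pe^{-S}$ on the left and by $e^SP$ on the right. We have the identity

$$
(D+Y)e^{-iH's}e^SP=e^SDe^{-iHs}P.
$$

By (S5), the integrand is then bounded by $C(1+s)^d(1+w+N/m)/m$. Finally, (S1) gives $\gamma_1(A)=A+O(1/m)$ and $\gamma_{-1}(A_t)=A_t+O((1+t)^d/m)$. Adding these errors proves (3). ∎

**B. Failure below $\sqrt N$.** Up to a constant, $H=2M^2+2hS_z$. Here $S_a=\sum_i\sigma_i^a/2$, and $S_a'$ denotes the same sum without site 1. Let $\psi$ have site 1 empty and the other sites in the symmetric state with $b$ excitations.

For $m\le\sqrt N$, the operator $\xi=(H-2m^2)/N$ has mean zero in $\psi$. Also $\langle\xi^2\rangle=4h^2\langle S_z^2\rangle/N^2\ge c$, because the other sites carry total spin $(N-1)/2$. Since $S_z\psi$ lies in the two adjacent bands, $\langle\xi^4\rangle\le C$. Hölder's inequality gives $\langle|\xi|\rangle\ge c$, and half of this comes from negative values. Hence $\xi\le-3c_1$ with probability at least $c_1$, for some constant $c_1>0$.

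Suppose that $2m^2\le c_1N$. Choose a smooth, compactly supported $0\le\chi\le1$ that equals 1 on $[-h,-2c_1]$ and vanishes above $-c_1$. Then $\|\chi(H/N)\psi\|^2\ge c_1$. Let $\phi(t)$ be the normalized vector $\chi(H/N)e^{-iHt}\psi$. Its energy is at most $-c_1N$, so at all times

$$
2h\langle S_z\rangle_\phi\le-c_1N,\qquad 2\langle M^2\rangle_\phi\le hN.
$$

The operator $\mathcal J=(\sigma_1^yS_z'-\sigma_1^zS_y')/N$ is neutral, and

$$
i[H,\mathcal J]=\frac{2h}N\big(\sigma_1^xS_z'-\sigma_1^zS_x'\big).
$$

Let $\epsilon=\max_{0\le t\le1}\|n_1\phi(t)\|$. For $0\le t\le 1$ we obtain

$$
\frac d{dt}\langle\mathcal J\rangle_\phi\le-c_1+2h\epsilon+CN^{-1/2}.
$$

Since $\mathcal J$ flips site 1, $|\langle\mathcal J\rangle_\phi|\le2\epsilon$. Integration over $[0,1]$ therefore forces $\epsilon\ge c$. The Fourier representation of $\chi$ gives $\|[n_1,\chi(H/N)]\|\le C\|[n_1,H]\|/N\le C/N$. Thus $\|n_1e^{-iHt}\psi\|\ge c$ at some $t\le1$. ∎

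### III. Leakage probability: proof of Theorem 2

Write $P=P_b$. The first rotation reduces the coupling out of the band from order $N$ to order one. We now remove what remains, except for transitions in which $K$ absorbs an energy of order $N$. This follows the resonant normal form of classical mechanics [13]. The exponential smallness of large energy transfers is a familiar idea [9,14].

**A. Weighted norms.** Let $\bar K=\lfloor K\rfloor$, defined by the spectral theorem. It commutes with $Q$. Decompose any operator as $X=\sum_{q,l}X_{q,l}$, where $X_{q,l}$ changes $Q$ by $q$ and $\bar K$ by the integer $l$. With $\lambda=1/(16gk)$, define

$$
|X|=\sum_{q,l}e^{\lambda(|q|+|l|)}\|X_{q,l}\|,\qquad |X|_P=\sum_{q,l}e^{\lambda(|q|+|l|)}\|X_{q,l}P\|.
$$

These satisfy $|XX'|\le|X||X'|$ and $|XX'|_P\le|X||X'|_P$.

If $o$ acts on $n$ sites, counting overlapping terms gives $\|{\rm ad}_K^j(o)\|\le\|o\|\prod_{i=0}^{j-1}2g(n+ik)$. Summing the exponential series yields

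$$
\|e^{\pm4\lambda K}oe^{\mp4\lambda K}\|\le2^{n/k}\|o\|.
$$

Since $K-\bar K$ commutes with $K$ and has norm at most 1, it follows that $\|o_{q,l}\|\le Ce^{-4\lambda|l|}\|o\|$ for bounded $n$. Also $|q|\le n$. A local sum of strength $s$ therefore has $|O|\le CsN$.

As $\Delta\ge4\mu N$, we get $|S|\le C$ and $|\gamma_u(O)|\le C|O|$ for $|u|\le1$. Consequently

$$
|Y|\le C,\qquad|R_1|\le C,\qquad|Y-T/\Delta|\le C/N. \tag{S7}
$$

The same estimates hold with weight $2\lambda$ in place of $\lambda$. Hence they also hold, with weight $\lambda$, for the commutators of these operators with $Q$.

**B. The second rotation.** Let $\Pi$ project onto $|D|\le\eta N$, with a small constant $\eta\le\mu/2$. On its range, $\Pi H'\Pi=H_*+\bar R$, where

$$
H_*=V+\bar K,\qquad\bar R=\Pi(R+K-\bar K)\Pi.
$$

By (S7) and $DP=0$,

$$
|\bar R|\le\rho:=C(1+\eta N),\qquad|\bar R|_P\le C.
$$

For operators on the range of $\Pi$, let $\mathcal NX$ retain the components with $q\ne0$ and $|l|\le m$. Such a component connects two magnetizations $M',M''\ge m/2$. It changes $V$ by an amount of modulus $2|q|(M'+M'')\ge2m$, so it changes $H_*$ by at least $m$ in modulus. Dividing by these energy differences defines a linear map $X\mapsto\Sigma$ with

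$$
[H_*,\Sigma]=\mathcal NX,\qquad|\Sigma|\le|X|/m,\qquad|\Sigma|_P\le|X|_P/m.
$$

If $X$ is Hermitian, $\Sigma$ is anti-Hermitian. Expanding in commutators gives

$$
e^\Sigma(H_*+\bar R)e^{-\Sigma}=H_*-\mathcal NX+\Psi(X),\qquad
\Psi(X)=e^\Sigma\bar Re^{-\Sigma}-\sum_{j\ge1}\frac{{\rm ad}_\Sigma^j(\mathcal NX)}{(j+1)!}.
$$

On the Hermitian operators with $|X|\le2\rho$, we have $|\Psi(X)-\bar R|\le C\rho^2/m$, and $\Psi$ has Lipschitz constant at most $C\rho/m$. For small $\eta$ and large $N$, $\Psi$ is thus a contraction of this ball. At its fixed point,

$$
e^\Sigma(H_*+\bar R)e^{-\Sigma}=H_*+(1-\mathcal N)X. \tag{S8}
$$

In each product contributing to $\Psi(X)-\bar R$, estimate the rightmost factor with $|\cdot|_P$ and the others with $|\cdot|$. This gives

$$
|X|_P\le|\bar R|_P+C\frac\rho m\big(|\bar R|_P+|X|_P\big).
$$

Hence $|X|_P\le C$. Extend $\Sigma$ by zero outside the range of $\Pi$, and set $\Xi=(e^{-\Sigma}-1)P$. Then

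$$
\|\Xi\|\le\|\Sigma P\|\le C/N. \tag{S9}
$$

**C. The dressed band.** Set $U=e^{-S}e^{-\Sigma}$. Two terms contribute to $P^\perp U^\dagger HUP$.

The first comes from the components of (S8) with $q\ne0$ and $|l|>m$. Its norm is at most $e^{-\lambda m}|X|_P$.

The second comes from $\Pi^\perp Re^{-\Sigma}P$, which involves only $|q|>\eta N$. Its norm is at most $e^{-\lambda\eta N}|R||e^{-\Sigma}|\le CNe^{-\lambda\eta N}$.

This proves the first bound in (5). The second follows from (S9) and $\gamma_1(A)=A+O(1/N)$.

By Duhamel's formula,

$$
e^{-iHt}UP=UPe^{-iH_bt}+O(te^{-cN}). \tag{S10}
$$

Also $\|(U-1)P\|\le\|SP\|+C/N$. Therefore

$$
\|P^\perp e^{-iHt}P\|\le2\|SP\|+C/N+Cte^{-cN}. \tag{S11}
$$

Lemma 1 gives $\|SP\|^2\le C(b+1)/N$, which proves the bound for every state.

The derivation of (S11) also applies to the norm $\|Z\|_2^2={\rm tr}(PZ^\dagger ZP)/{\rm tr}P$, which is the average of $\|Z\psi\|^2$ over the band. The terms $s_X$ of $S$ have no diagonal elements in the occupation basis. Thus only overlapping pairs $s_X^\dagger s_{X'}$ contribute to the trace, and $\|SP\|_2^2\le CN/\Delta^2\le C/N$. ∎

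### IV. Energy spread within a band: proof of Theorem 3

**A. General bound.** Put $\beta=\sqrt{(b+1)/N}$, $\theta_0=E_b+K_{00}+G_{00}$ and $Z=(H'-\theta_0)P$. By Lemma 1 and (S7), both $YP$ and $DYP=[Q,Y]P$ are $O(\beta)$. Together with (S3), this gives

$$
(R-G_{00})P=O(\beta),\qquad(K-K_{00})P=O(b).
$$

Equation (5) reads $H'(P+\Xi)=(P+\Xi)H_b+O(e^{-cN})$. Subtract $\theta_0(P+\Xi)$ and multiply by $P$ on the left:

$$
PZ+Z^\dagger\Xi=(P+P\Xi)(H_b-\theta_0P)+O(e^{-cN}).
$$

By (S9),

$$
H_b=P(E_b+K+R_1+2Y^2)P+O\big(\|Z\|/N+e^{-cN}\big). \tag{S12}
$$

The error is $O(\beta^2)$, and so is $PY^2P$. The neutral case of Lemma 1 and (S3) give $PR_1P=G_{00}P+O(\beta^2)$. Hence $H_b=(K+\theta)P+O(\beta^2)$, with $\theta=E_b+G_{00}$. Inserting this into (S10) and using $(U-1)P=O(\beta)$ proves (6).

**B. Random field.** Now $K=0$ and $b$ is fixed, so the error in (S12) is $O(N^{-3/2})$. Let $\mathcal A=\sum_ih_ia_i$. Then

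$$
T=\mathcal A+\mathcal A^\dagger,\qquad S=\frac{\mathcal A-\mathcal A^\dagger}\Delta,\qquad[\mathcal A,\mathcal A^\dagger]=\sum_ih_i^2(1-2n_i).
$$

Expanding (S2) gives $R_1=[\mathcal A,\mathcal A^\dagger]/\Delta+\frac13[S,[S,T]]+O(N^{-2})$. By Lemma 1, the double commutator contributes a constant plus $O(N^{-2})$ within the band. Since $Y=T/\Delta+O(1/N)$ and $TP=O(\sqrt N)$,

$$
PY^2P=\Delta^{-2}\big(2\mathcal A^\dagger\mathcal A+[\mathcal A,\mathcal A^\dagger]\big)P+O(N^{-3/2}).
$$

With $\Delta=2N-4b$, we find on the band

$$
H_b={\rm const}-\frac1N\sum_ih_i^2n_i+\frac{\mathcal A^\dagger\mathcal A}{N^2}+O(N^{-3/2}). \tag{S13}
$$

Take $t=\tau N/W^2$. By (S10), we may replace $H$ by $H_b$ and drop the remainder in (S13), with total error $O(N^{-1/2})$.

For a uniformly random $\psi$, the expectation of a unitary differs from its normalized trace by at most $({\rm tr}P)^{-1/2}$ in root mean square. The positive operator $t\mathcal A^\dagger\mathcal A/N^2$ has normalized trace $tb\sum_ih_i^2/N^3=O(1/N)$. Duhamel's formula in the trace norm therefore lets us drop it too.

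Up to a global phase, what remains is the average of $\prod_ie^{i\tau h_i^2/W^2}$ over sets of $b$ distinct sites. This equals

$$
\Big(\frac1N\sum_ie^{i\tau h_i^2/W^2}\Big)^b+O(1/N).
$$

The law of large numbers gives (7). ∎

### V. Power-law interactions: proofs of Theorems 4 and 5

Put $\Omega=L^{d-\alpha}$, $J_{ij}=|i-j|^{-\alpha}$ and $J_{ii}=0$. Then $V=V_{00}+V_1+V_2$, with

$$
V_1=-\sum_i\omega_in_i,\qquad\omega_i=2\sum_jJ_{ij},\qquad V_2=4\sum_{i<j}J_{ij}n_in_j\le2Q^2.
$$

We have $c\Omega\le\omega_i\le C\Omega$. For $|i-j|\le r_0$,

$$
|\omega_i-\omega_j|\le C\Big(1+\sum_{l\ne i}|i-l|^{-\alpha-1}\Big)=o(\Omega).
$$

Any process on a set of diameter at most $r_0$ that changes $Q$ therefore changes $V_1$ by at least $c\Omega$ in modulus. Let $o_X$ act on such a set and have no neutral part. Dividing its matrix elements by these energy differences gives $z_X$, with the same support, such that

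$$
[V_1,z_X]=o_X,\qquad\|z_X\|\le C\|o_X\|/\Omega. \tag{S14}
$$

**A. Invariance for $\alpha<d/2$.** Apply (S14) to the terms of $T$ to define $S$, and let $\varepsilon=\sqrt N/\Omega=L^{\alpha-d/2}\le1$. Lemma 1 and (S3) give

$$
\|SP_{\le n}\|\le C\varepsilon\sqrt{n+1},\qquad(R_1-G_{00})P_b=O(\varepsilon).
$$

Each factor $S$ adds at most $k$ excitations. Hence

$$
\|(\gamma_1(V_2)-V_2)P_b\|\le\sum_{j\ge1}\frac{2(b+jk)^2}{j!}\big(2C\varepsilon\sqrt{b+jk+1}\big)^j\le C\varepsilon.
$$

By (S2), $(e^SHe^{-S}-V-K-G_{00})P_b=O(\varepsilon)$. The operator $V+K$ preserves the band, and $(e^{-S}-1)P_b=O(\varepsilon)$. Duhamel's formula proves (8) with $\theta=G_{00}$. ∎

**B. Leakage for $\alpha\ge d/2$.** Let $\phi$ be a unit vector in band $b$. The vectors $T^{(q)}\phi$ are orthogonal. The neutral case of Lemma 1 gives

$$
\|T\phi\|^2\ge\sum_{q>0}\big\langle[T^{(q)\dagger},T^{(q)}]\big\rangle_\phi\ge\|T|0\rangle\|^2-Cb\ge\kappa N/2.
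$$

With $E=H_{00}$, Lemma 1 also gives $\|(H-E)^2\phi\|\le C(\Omega+\sqrt N)^2\le CN$. By Taylor's formula,

$$
\|P_b^\perp e^{-iHt}\phi\|\ge t\sqrt{\kappa N/2}-CNt^2.
$$

At $t_0=c/\sqrt N$, with $c$ small, this is at least a constant $c_0\in(0,1]$.

For any evolving state put $y(t)=\sqrt{P_{\rm leak}(t)}$. Apply the last bound to its component in the band at time $t$:

$$
y(t+t_0)\ge c_0(1-y(t))-y(t).
$$

Thus $P_{\rm leak}(t)+P_{\rm leak}(t+t_0)\ge c_0^2/5$ for all $t$. The average over any interval of length at least $2t_0$ is then at least $c_0^2/20$. ∎

**C. Two excitations.** By (8), we may evolve with $K+V_1+V_2$. In one dimension, $\omega_{i+1}-\omega_i=2[i^{-\alpha}-(L-i)^{-\alpha}]$. Hence $\omega_{x+j}-\omega_x\to0$ for each fixed $j$.

The Dyson series in $K$ converges uniformly in $L$, since $\|KP_2\|\le4|J_z|$. Each order involves finitely many configurations. Up to a phase, the limiting evolution is therefore generated by $\mathsf h=K+V_2-4$ on the infinite chain.

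The initial state $\psi$ has $\langle\mathsf h\rangle=0$, and $p(t)$ is its survival probability. With $\mu_n=\langle\mathsf h^n\rangle$,

$$
p(t)=1-\mu_2t^2+\frac{\mu_4+3\mu_2^2}{12}t^4+O(t^6).
$$

The vector $\mathsf h\psi=K\psi$ has excitations at separation 2, and $\mu_2=2J_z^2$. Next, $\mathsf h^2\psi=K^2\psi-uK\psi$ with $u=4(1-2^{-\alpha})$. These two terms are orthogonal, because $K^2\psi$ contains only odd separations. So $\mu_4$ exceeds its value for $K$ alone by $2u^2J_z^2$. Restoring $J$ gives (9). ∎

**D. The excitation front.** We may assume $t\le N$, since otherwise (10) is trivial. Let $\psi(t)$ be the evolving state.

The identity $V_{00}-V=2\sum_{i,j}J_{ij}n_i(1-n_j)$ shows that

$$
c\,\Omega Q\le V_{00}-V\le C\Omega Q\qquad\text{on }Q\le3N/4.
$$

Apply Lemma 2 with $E=V_{00}$, $\Gamma=c_1\Omega N$ and $p=\lfloor c_2N\rfloor$, for small constants $c_1,c_2$. The weight on $Q>N/2$ is then exponentially small. Energy conservation gives $\|(V-V_{00})\psi(t)\|\le C(\Omega b+N)$, and hence

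$$
\|Q\psi(t)\|\le C(b+N/\Omega)\le CL^\alpha. \tag{S15}
$$

We use a weighted excitation number, a standard device in transport bounds [15]:

$$
\Phi=\sum_if_in_i,\qquad f_i=e^{-|i-x|/\ell}.
$$

It commutes with $V$, and initially $\langle\Phi\rangle\le be^{-r/\ell}$.

Let $f_X=\min_{i\in X}f_i$. By neutrality, $[H_X^{(0)},\Phi]=[H_X^{(0)},\sum_{i\in X}(f_i-f_X)n_i]$. This has norm at most $C\|H_X\|f_X/\ell$, with $C$ depending only on $d$ and $r_0$. It also annihilates the vacuum of $X$ on both sides, so it is supported on the range of $\pi_X$. Summing over $X$ gives

$$
i[K,\Phi]\le(v/\ell)\Phi.
$$

The terms of $[T,\Phi]$ have no neutral part, and their norms sum to at most $C\ell^d$. By (S14), there is a Hermitian $Z=\sum_Xz_X$ with $[V_1,Z]=[T,\Phi]$ and $\sum_X\|z_X\|\le C\ell^d/\Omega$. Therefore

$$
\frac d{dt}\langle\Phi-Z\rangle=\langle i[K,\Phi]\rangle-\langle i[H_0+V_2,Z]\rangle.
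$$

We have $\|[H_0,Z]\|\le C\ell^d/\Omega$. The terms of $V_2$ that meet $X$ sum to a positive diagonal operator bounded by $CQ^{1-\alpha/d}$, because the sum of $J_{ij}$ over any $n$ sites $j$ is at most $Cn^{1-\alpha/d}$. Jensen's inequality and (S15) give

$$
|\langle[V_2,Z]\rangle|\le C\ell^d\,\Omega^{-1}L^{\alpha(1-\alpha/d)}=C\ell^d\delta,\qquad\delta=L^{-(d-\alpha)^2/d}.
$$

Since $\delta\ge1/\Omega$, also $\|Z\|\le C\ell^d\delta$. Thus

$$
\frac d{dt}\langle\Phi-Z\rangle\le\frac v\ell\langle\Phi-Z\rangle+C\ell^d\delta.
$$

Grönwall's inequality and $n_x\le\Phi$ prove (10). ∎
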